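\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\veps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[Traveling pulses with exponentially small tails]{Traveling modulating pulses with exponentially small tails in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

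\begin{abstract}
We construct traveling modulating pulses for the cubic Klein--Gordon equation with bounded, even, periodic coefficients. For almost every carrier wave number that admits an NLS soliton, every $\beta<1/2$ and every small amplitude $\veps$, there is an exact solution which exists for all times within distance $\exp(\veps^{-\beta})$ of the moving pulse and has tails of size at most $\exp(-\veps^{-\beta})$. Its speed differs from the group velocity by $O(\veps^2)$. Dohnal, Pelinovsky and Schneider obtained algebraic bounds under an assumption on the semigroups of a spatial dynamics formulation. We use no such assumption, and we show that theirs fails whenever the group velocity is nonzero.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with moving pulses of the equation
\begin{equation}\label{model}
\partial_t^2u-\partial_x^2u+\rho(x)u=\gamma r(x)u^3,\qquad x,t,u(x,t)\in\RR .
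\end{equation}
Here $\gamma=\pm1$, and $\rho,r\in L^\infty(\RR)$ are even, $2\pi$-periodic and bounded below by some $\rho_0>0$.

Let $\TT=\RR/2\pi\ZZ$, and let $\omega_1^2(l)\le\omega_2^2(l)\le\dots$, with $\omega_n>0$, be the eigenvalues of
\[
H(l)=-(\partial_x+\ii l)^2+\rho(x)\quad\text{on }L^2(\TT).
\]
For $l\notin\frac12\ZZ$ they are simple. We choose the normalized eigenfunctions such that $f_n(l,-x)=\overline{f_n(l,x)}$. Fix $n_0\in\NN$ and a carrier wave number $l_0$ in the set
\[
\cB=\{l\in\RR\setminus\tfrac12\ZZ:\ \gamma\,\omega_{n_0}''(l)>0\}.
\]
We write $\omega_0$, $c_g$, $\omega_0''$ for the values of $\omega_{n_0}$, $\omega_{n_0}'$, $\omega_{n_0}''$ at $l_0$, and put
\[
f_0=f_{n_0}(l_0,\cdot),\qquad \Gamma=\frac3{\omega_0}\int_\TT r|f_0|^4\,dx,\qquad \omega_\veps=\omega_0-\gamma\veps^2 .
\]
The envelope of a wave packet of amplitude $\veps$ and frequency $\omega_\veps$ is governed by the stationary nonlinear Schr\"odinger (NLS) equation $2A-|\omega_0''|A''=\Gamma A^3$. Its soliton gives the approximation
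\begin{equation}\label{happ}
h_{\rm app}(\xi,z,x)=\veps A(\veps\xi)f_0(x)e^{\ii z}+\text{c.c.},\qquad A(X)=\frac2{\sqrt\Gamma}\sech(\gamma_2X),
\end{equation}
where $\gamma_2=\sqrt{2/|\omega_0''|}$, $\xi=x-c_gt$ and $z=l_0x-\omega_\veps t$. The NLS approximation is justified for times $O(\veps^{-2})$ in \cite{BSTU}. We look for exact solutions that keep this shape for all times.

\begin{remark}
For constant coefficients, pulses with small tails were constructed in \cite{GS01}. Exponentially small tails were obtained in \cite{Lu}, and on exponentially long domains for quasilinear equations in \cite{GS08}. Generically the tails cannot be removed \cite{GGSZ}. In periodic media, standing pulses with tails were found in \cite{LBCCS}. Moving pulses of Schr\"odinger equations with periodic structure are treated in \cite{PS,LPS}.
\end{remark}

\begin{remark}\label{rem-dps}
The closest earlier result, and the only one we know for moving pulses of \eqref{model} with periodic coefficients, is due to Dohnal, Pelinovsky and Schneider \cite[Theorem 1.7]{DPS}. It gives pulses with speed $c_g$, frequency $\omega_\veps$ and tails $O(\veps^{2N})$ on $|\xi|\le\veps^{-(2N+1)}$. It requires non-resonance of the harmonics up to order $2N+1$, and uniform bounds for the semigroups of a spatial dynamics formulation \cite[Assumption 4.11]{DPS}. Whether exponential estimates hold in periodic media is left open in \cite[Remark 1.10]{DPS}. We show in Proposition \ref{prop-fail} that the assumed semigroup bounds fail whenever $c_g\ne0$. The existence of moving pulses was therefore open even with algebraic bounds.
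\end{remark}

Our main result removes the assumption and gives the exponential estimates. Put $\cX=H^2(\TT^2)$, the space of profiles in $(z,x)$ used in \cite{DPS}.

\begin{theo}\label{thm1}
There is a countable set $\Sigma$ with the following property. Let $l_0\in\cB\setminus\Sigma$, and let $L=L(\veps)$ be given by one of the following:
\begin{itemize}
\item[(a)] $L=\veps^{-N}$, where $N\ge4$ is arbitrary;
\item[(b)] $L=\exp(\veps^{-\beta})$, where $0<\beta<1/(1+\tau)$ and $\tau\ge0$ is such that
\begin{equation}\label{dioph}
\inf\big\{m^\tau|\omega_n(ml_0)-m\omega_0|:\ n\in\NN,\ m=3,5,7,\dots\big\}>0 .
\end{equation}
\end{itemize}
Then there are $\veps_0,C,b>0$ such that for every $\veps\in(0,\veps_0)$ there exist $c,\omega$ with
\[
|c-c_g|\le C\veps^2,\qquad |\omega-\omega_\veps|\le C/L,
\]
and real functions $v\in C^2([-L,L],\mathcal X)$, $h\in C^2(\RR,\cX)$, for which
\begin{equation}\label{ansatz}
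u(x,t)=v(x-ct,\ l_0x-\omega t,\ x)
\end{equation}
solves \eqref{model} in the whole strip $\{(x,t)\in\RR^2:|x-ct|<L\}$. They satisfy
\begin{equation}\label{bounds}
\sup_{|\xi|\le L}|v-h|\le \frac1L,\qquad |h-h_{\rm app}|\le C\veps^2,\qquad |h|\le C\veps e^{-b\veps|\xi|}.
\end{equation}
For almost every $l_0\in\cB$, case {\rm(b)} applies with every $\beta<1/2$.
\end{theo}

The solution $u$ belongs to $H^2_{\rm loc}$ and satisfies \eqref{model} almost everywhere. The set $\Sigma$ is described in Section \ref{sec-generic}.

\begin{remark}
Case (a) gives the bounds stated in \cite{DPS} for every $N$, without the semigroup assumption. The price is a countable set of wave numbers and a small adjustment of $c$ and $\omega$, which does not affect the error $O(\veps^2)$ in \eqref{bounds}. We choose $c$ such that $\omega/c-l_0$ is a fraction $p/q$ with $q\le\veps^{-2}$. Our pulses then satisfy
\[
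u(x+2\pi q,\ t+2\pi q/c)=u(x,t),
\]
like the traveling breathers in lattices of \cite{JS}. We do not prove that one can take $c=c_g$ and $\omega=\omega_\veps$ exactly, or that all phase shifts of $v$ in $z$ also give solutions. We also do not prove that the tails can be continued to $L=\infty$.
\end{remark}

Theorem \ref{thm1} yields localized solutions of the initial-value problem that are controlled on the whole real line. In case (b) they keep their shape for exponentially long times.

\begin{theo}\label{thm2}
In the setting of Theorem \ref{thm1} there are compactly supported initial data in $H^1(\RR)\times L^2(\RR)$ for which the solution $\tilde u$ of \eqref{model} exists for $|t|\le L/16$ and satisfies
\[
\sup_{|t|\le L/16}\ \sup_{x\in\RR}\ |\tilde u(x,t)-h(x-ct,\,l_0x-\omega t,\,x)|\le 1/L .
\]
\end{theo}

The proof does not use invariant manifolds. We first solve a Fourier truncation of the equation for $v$ and obtain a localized approximate solution $h$, whose residual is far smaller than $1/L$. Such truncations are familiar from exponential averaging. The main task is to invert the linearization at $h$. A band whose slope equals $c$ at some point carries waves that keep pace with the pulse, and the pulse can trap them. In general there are infinitely many such points. By choosing the fraction $p/q$ we keep finitely many of them away from resonance. We then show that every approximate null vector of the linearization has little mass in the core of the pulse. As a result the small eigenvalues are strictly decreasing in $c$, and a further change of $c$ by at most $1/L$ removes the remaining resonances. Monotone variation of eigenvalues is a known tool for periodic solutions of wave equations, see \cite{BB}. Here the linearized potential changes with $c$ at a rate of order one, and the estimate in the core is what makes the tool applicable.

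\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec2} collects properties of the Bloch bands and discusses the assumption of \cite{DPS}. The approximate pulse is built in Section \ref{sec3}, and the speed is chosen in Section \ref{sec4}. Sections \ref{sec5} and \ref{sec6} finish the proofs of Theorems \ref{thm1} and \ref{thm2}.

Positive constants $C$ and $b$ may change from line to line and never depend on $\veps$. Since \eqref{model} is invariant under $x\mapsto-x$, we assume $c_g>0$.

\section{Bloch bands and non-resonance conditions}\label{sec2}

\subsection{The slopes of the bands}

We recall some Floquet theory \cite{Ea}. The function $\omega_n$ is even and $1$-periodic. On each \emph{half-period} $(j/2,(j+1)/2)$, $j\in\ZZ$, it is analytic and strictly monotone, and its range is the interior of the band $\sigma_n=\omega_n(\RR)$. Its slope tends to zero at an edge of an open gap. Comparison with $\rho=0$ by the min-max principle shows that $\omega_n=n/2+O(1)$, and that the gap between $\sigma_n$ and $\sigma_{n+1}$ lies in $[n/2,n/2+C/n]$.

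We use the quasimomentum of \cite{MO,KK}. For $\operatorname{Im}\Omega>0$, let $e^{2\pi\ii k(\Omega)}$ be the Floquet multiplier of modulus less than one for $-y''+\rho y=\Omega^2y$. The function $k$ is analytic with positive imaginary part, extends continuously to $\RR$, and satisfies $k(\ii y)/(\ii y)\to1$ as $y\to\infty$. On half-periods $|\omega_n'|=1/k'(\omega_n)$. The boundary value $\nu=\operatorname{Im}k|_\RR$ vanishes exactly on the bands $\pm\sigma_n$. Gronwall's inequality for $|y'|^2+t^2|y|^2$ gives $\nu(t)\le C/(1+|t|)$. Thus the integral of $\nu$ over the $n$-th gap is $O(n^{-2})$, and $0<\int\nu<\infty$. The Herglotz representation of $k$ gives
\begin{equation}\label{herglotz}
k'(\Omega)=1+\frac1\pi\int_\RR\frac{\nu(t)}{(t-\Omega)^2}\,dt
\end{equation}
in the upper half-plane and in the interior of the bands. In particular $k'>1$ and $k'''>0$ inside each band, and $0<c_g<1$.

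\begin{lemma}\label{lem-bands}
{\rm(i)} There is a countable set $\mathcal C$ such that every point of $(0,1)\setminus\mathcal C$ is the midpoint of a compact interval $I\subset(0,1)$ with the following property. For every $n$ and every half-period, the set $\{\omega_n'\in I\}$ consists of at most two intervals. Each is mapped onto $I$ by $\omega_n'$, and on each we have $|\omega_n''|\ge bn$, with $b$ independent of $n$.

{\rm(ii)} If $\mu>0$ and $k'(\mu\Omega)=k'(\Omega)$ on an interval where $\Omega$ and $\mu\Omega$ lie inside bands, then $\mu=1$.
\end{lemma}

We call the intervals in (i) \emph{threshold intervals}.

\begin{proof}
(i) Let $\Omega$ lie inside $\sigma_n$ with $n$ large. All gaps except at most one, denoted by $g$, are at distance at least $1/8$ from $\Omega$. By \eqref{herglotz} their contribution to $k'(\Omega)$ and $k''(\Omega)$ is $o(1)$ as $n\to\infty$. Suppose that $k'(\Omega)\ge1+\eta$ for a fixed $\eta>0$. Then $\int_g\nu(t)(t-\Omega)^{-2}dt\ge\eta$. Since $\int_g\nu\le Cn^{-2}$ and $|g|\le C/n$, this forces $|t-\Omega|\le C/n$ on $g$. As $t-\Omega$ has one sign on $g$, we obtain
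\begin{equation}\label{k2}
|k''(\Omega)|\ge b(\eta)\,n .
\end{equation}
The same splitting gives $k'=1+o(1)$ at a closed gap.

Let $\mathcal C$ consist of the values of $1/k'$ at critical points of $k'$ and of its nonzero limits at band edges. Since $k'$ is strictly convex, each band contributes at most three values. By the preceding paragraph these accumulate only at $1$. Choose $I$ disjoint from $\mathcal C$. Each band splits into at most two pieces on which $k'$ is monotone, and the range of $1/k'$ on such a piece either contains $I$ or misses it. Finally $|\omega_n''|=|k''|/(k')^3$. The lower bound follows from \eqref{k2} for large $n$ and from compactness for the other $n$.

(ii) The identity continues analytically to the upper half-plane. By \eqref{herglotz}, $y^2(1-k'(\ii y))\to\frac1\pi\int\nu>0$ as $y\to\infty$. Hence $\mu^2=1$.
\end{proof}

For a function $d$ on an interval and $t>0$ we use the elementary bounds
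\begin{equation}\label{sublevel}
|\{|d|\le t\}|\le
\begin{cases}
2t/b&\text{if }|d'|\ge b,\\
4\sqrt{t/b}&\text{if }|d''|\ge b,\\
4t/\sqrt{bd_*}&\text{if }|d''|\ge b\text{ and }|d(y_*)|\ge d_*\ge2t\text{ at a critical point }y_* .
\end{cases}
\end{equation}
In the last case the set has at most two components, and $(d')^2\ge2b|d-d(y_*)|\ge bd_*$ on it.

\subsection{The admissible wave numbers}\label{sec-generic}

Let $\Sigma$ be the set of $l_0\in\cB$ which violate one of the following conditions:
\begin{itemize}
\item[(G1)] $|c_g|\notin\mathcal C$;
\item[(G2)] if $l\notin\frac12\ZZ$ and $|\omega_n'(l)|=|c_g|$, then $\omega_n(l)/\omega_0$ equals $1$ or is irrational;
\item[(G3)] $\omega_n(ml_0)\ne m\omega_0$ for all $n\in\NN$ and all odd $m\ge3$.
\end{itemize}

\begin{lemma}\label{lem-generic}
The set $\Sigma$ is countable. Almost every $l_0\in\cB$ satisfies \eqref{dioph} for all $\tau>1$.
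\end{lemma}

\begin{proof}
The functions $\omega_{n_0}$ and $\omega_{n_0}'$ are locally injective on $\cB$, so (G1) excludes a countable set. If (G2) fails, then $k'(\mu\omega_0)=k'(\omega_0)$ for a rational $\mu\ne1$. This happens for countably many $l_0$, by Lemma \ref{lem-bands}(ii) and analyticity. If the piecewise analytic function $\omega_n(ml)-m\omega_{n_0}(l)$ vanished on an interval, differentiation would contradict the same lemma with $\mu=m$. So (G3) also excludes a countable set.

Now let $J\subset\cB$ be a compact interval on which $\omega_{n_0}'$ takes values in the middle half of an interval $I$ from Lemma \ref{lem-bands}. Countably many such intervals and their reflections cover $\cB\setminus\Sigma$. For large $m$ consider
\[
d(y)=\omega_n(y)-m\omega_{n_0}(y/m),\qquad y\in mJ .
\]
There are $O(m)$ pairs of a half-period and an index $n$ for which $|d|\le1$ somewhere, and $n\ge bm$ for all of them. We have $|d''|\ge bm$ on threshold intervals and $|d'|\ge b$ elsewhere. By \eqref{sublevel}, the set of $l\in J$ with $|\omega_n(ml)-m\omega_{n_0}(l)|\le m^{-\tau}$ for some $n$ has measure at most $C(m^{-\tau}+m^{-(1+\tau)/2})$. This is summable if $\tau>1$. The Borel--Cantelli lemma and (G3) give the claim.
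\end{proof}

\subsection{The semigroup assumption}

In the variables of \eqref{ansatz} the linear part of \eqref{model} is
\[
P=(c\partial_\xi+\omega\partial_z)^2-(\partial_\xi+l_0\partial_z+\partial_x)^2+\rho(x).
\]
It acts on $e^{\ii(mz+\lambda\xi)}f(x)$ through the operator
\begin{equation}\label{symbol}
S_m(\lambda)=H(ml_0+\lambda)-(m\omega+c\lambda)^2 .
\end{equation}
In \cite{DPS} the equation $P(e^{\ii mz}y)=0$ with $c=c_g$ is written as $\partial_\xi Y=A_m(\omega)Y$ for $Y=(y,\partial_\xi y)$. This means that
\begin{equation}\label{Am}
(A_m-\ii\lambda)(f,\ii\lambda f)=\big(0,\ (1-c_g^2)^{-1}S_m(\lambda)f\big).
\end{equation}
On the $m$-th harmonic, the norm used there is equivalent to
\[
\|Y\|_m=\|Y_1\|_{H^2}+m^2\|Y_1\|_{L^2}+\|Y_2\|_{H^1}+m\|Y_2\|_{L^2}.
\]
Assumption 4.11 of \cite{DPS} requires that the flows on the center subspaces be bounded uniformly in $\xi\in\RR$ and in the odd integers $m\ge3$. The next statement shows that this fails, whether the linear part is taken at $\omega=\omega_0$ or at $\omega=\omega_\veps$ for all small $\veps$. It is not used later.

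\begin{prop}\label{prop-fail}
Let $l_0\notin\frac12\ZZ$ and $\omega_0''\ne0$, and put $\alpha=\omega/c_g-l_0$. If $\omega=\omega_0$, or if $\alpha$ is irrational, then
\[
\sup\ \|e^{\xi A_m}Y\|_m/\|Y\|_m=\infty .
\]
The supremum is over $\xi\in\RR$, odd $m\ge3$, and $Y\ne0$ in the span of the generalized eigenvectors of $A_m(\omega)$ with imaginary eigenvalues.
\end{prop}

\begin{proof}
The function $\varphi(l)=\omega_{n_0}(l)/c_g-l$ has a nondegenerate critical point at $l_0$. For $j\in\ZZ$ and $l$ near $l_0$ put
\[
\lambda(l)=l+j-ml_0,\qquad Y(l)=(1,\ii\lambda(l))\,e^{-\ii jx}f_{n_0}(l,x).
\]
The operator $S_m(\lambda(l))$ multiplies $e^{-\ii jx}f_{n_0}(l,\cdot)$ by $\omega_{n_0}^2(l)-c_g^2(l+j+m\alpha)^2$. By \eqref{Am}, $Y(l)$ is an eigenvector with eigenvalue $\ii\lambda(l)$ whenever $\varphi(l)=m\alpha+j$.

If $\alpha$ is irrational, the numbers $m\alpha+j$ with odd $m\ge3$ are dense. Hence there are $m,j$ for which this equation has two roots $l_-<l_0<l_+$ arbitrarily close to $l_0$. Since $|j|+|\lambda|\le Cm$, we have
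\[
\|Y(l_+)-Y(l_-)\|_m\le Cm^2(l_+-l_-),\qquad \|Y(l_+)+Y(l_-)\|_m\ge m^2 .
\]
At $\xi=\pi/(l_+-l_-)$ the flow maps the difference to a unimodular multiple of the sum.

If $\omega=\omega_0$ and $\alpha=\varphi(l_0)=p/q$, take $m=1+2q$ and $j=-2p$. Then $l_0$ is a double root, so $(A_m-\ii\lambda(l_0))Y'(l_0)=\ii Y(l_0)$. This Jordan block gives linear growth.
\end{proof}

\section{Construction of an approximate pulse}\label{sec3}

From now on $l_0\in\cB\setminus\Sigma$ and $L$ are as in Theorem \ref{thm1}. A quantity is called \emph{negligible} if it is $O(L^{-j})$ for every $j$. A function is called \emph{even} if it is invariant under the simultaneous change of sign of all its arguments. In this section
\begin{equation}\label{range}
|c-c_g|\le\veps^{3/2},\qquad |\omega-\omega_\veps|\le\veps^3,\qquad \delta:=\veps+|c-c_g|/\veps ,
\end{equation}
and all estimates are uniform in these parameters.

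\begin{prop}\label{prop-h}
For small $\veps$ there is a real even function $h\in C^\infty(\RR,\cX)$, supported in $|\xi|\le\veps^{-2}$ and continuously differentiable in $(c,\omega)$, such that
\begin{equation}\label{h-bounds}
|h-h_{\rm app}|\le C\veps\delta,\qquad |h|\le C\veps W^2,\qquad |\partial_ch|+|\partial_\omega h|\le C/\veps ,
\end{equation}
where $W(\xi)=e^{-b\veps|\xi|}$. Each derivative of $h$ with respect to $(\xi,z)$ is bounded uniformly in $\veps$. The residual $\mathrm{Res}=Ph-\gamma rh^3$ is negligible in $H^j(\RR\times\TT,L^2(\TT))$ for every $j$.
\end{prop}

\subsection{The limit problem}

Put $X=\veps\xi$, with dual variable $K=\lambda/\veps$. For $j=0,1$ and small $a>0$, let $\cA^j$ be the space of real even functions $g=\sum_{m\text{ odd}}g_m(X,x)e^{\ii mz}$ with finite norm
\[
\|g\|_{\cA^j}=\sum_me^{a|m|}\big\|(1+|K|)e^{a|K|}\hat g_m\big\|_{L^2(\RR,H^j(\TT))}.
\]
By Young's inequality, the product of three elements of $\cA^1$ is bounded in $\cA^1$. Define
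\[
EB=B(X)f_0(x)e^{\ii z}+\text{c.c.},\qquad Fg=\int_\TT\overline{f_0}\,g_1\,dx,\qquad T_0=Es^{-1}F,
\]
where $s$ is the Fourier multiplier $s(K)=\omega_0(2+|\omega_0''|K^2)$. The NLS equation says that $U_0=EA$ solves $U_0=T_0(rU_0^3)$. Let $V_0=3rU_0^2$. The real-linear operator $\mathcal J=1-s^{-1}FV_0E$ is given by
\[
\mathcal JB=B-4\omega_0s^{-1}\big[\sech^2(\gamma_2X)(2B+\overline B)\big].
\]

\begin{lemma}\label{lem-nls}
The operator $\mathcal J$ is boundedly invertible on $\{B\in L^2(\RR):B(-X)=\overline{B(X)}\}$. For small $a$, the operator $1-T_0V_0$ is boundedly invertible on $\cA^1$, with
\begin{equation}\label{inverse}
(1-T_0V_0)^{-1}=1+E\mathcal J^{-1}s^{-1}FV_0 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $1-\mathcal J$ is compact. In the variable $y=\gamma_2X$, the real and imaginary parts of an element of the kernel are annihilated by $-\partial_y^2+1-6\sech^2y$ and $-\partial_y^2+1-2\sech^2y$, respectively. The kernels of these operators in $L^2$ are spanned by the odd function $(\sech y)'$ and the even function $\sech y$. But $\operatorname{Re}B$ is even and $\operatorname{Im}B$ is odd, so $B=0$. Thus $\mathcal J$ is invertible on $L^2$. It is also invertible on $H^1$, because $1-\mathcal J$ maps $L^2$ into $H^2$.

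In Fourier variables, multiplication by $\sech^2(\gamma_2X)$ is convolution with an exponentially decaying kernel. Conjugation with $e^{a|K|}$ therefore changes $\mathcal J$ by $O(a)$ in norm, and invertibility persists for small $a$. Formula \eqref{inverse} follows by multiplication.
\end{proof}

We fix such an $a\le\min\{1,\gamma_2/2\}$, small enough that $U_0$ also has finite norm with $2a$ in place of $a$.

\subsection{The truncated equation}

Let $M=\veps^{-\beta_1}$, where $\beta_1=1/2$ in case (a) and $\beta<\beta_1<1/(1+\tau)$ in case (b). In both cases $e^{-bM}$ is negligible. Let $m_\veps$ be the largest integer not exceeding $M$ such that
\begin{equation}\label{divisors}
|\omega_n(ml_0)-m\omega_0|\ge\veps M|\log\veps|\qquad\text{for all $n$ and all odd $m$ with }3\le m\le m_\veps .
\end{equation}
By (G3), $m_\veps\to\infty$ as $\veps\to0$. In case (b), \eqref{dioph} gives $m_\veps=\lfloor M\rfloor$ for small $\veps$. Put
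\[
t_m(K)=\gamma\veps^2S_m(\veps K)^{-1}.
\]

\begin{lemma}\label{lem-symbol}
On the rectangle $|\operatorname{Re}K|\le M$, $|\operatorname{Im}K|\le a$, the functions $t_m$ with odd $|m|\le m_\veps$ are analytic. As operators from $L^2(\TT)$ to $H^1(\TT)$ they satisfy
\[
\|t_m(K)\|\le\veps/M\quad(|m|\ge3),\qquad \|t_1(K)\|\le\frac{C}{1+|K|^2},\qquad \Big\|t_1(K)-\frac{\mathsf P(0)}{s(K)}\Big\|\le C\delta .
\]
Here $\mathsf P(\lambda)$ is the eigenprojection of $H(l_0+\lambda)$ for the band $n_0$. The corresponding bounds hold for $m=-1$.
\end{lemma}

\begin{proof}
For $|m|\ge3$ let $S_m^0=H(ml_0)-m^2\omega_0^2$, and give $H^1$ the norm $\|f'\|+|m|\|f\|$. Expansion in eigenfunctions and \eqref{divisors} show that $(S_m^0)^{-1}:L^2\to H^1$ has norm at most $C/(\veps M|\log\veps|)$. The difference $S_m(\veps K)-S_m^0:H^1\to L^2$ has norm at most $C(\veps|K|+|m|\veps^2)\le C\veps M$. A Neumann series gives the first bound.

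Since $\omega_0^2$ is a simple eigenvalue, there is $\lambda_0>0$ such that for complex $|\lambda|\le\lambda_0$
\[
S_1(\lambda)^{-1}=\frac{\mathsf P(\lambda)}{\omega_{n_0}^2(l_0+\lambda)-(\omega+c\lambda)^2}+O(1),\qquad \mathsf P(\lambda)=\mathsf P(0)+O(|\lambda|).
\]
For $\lambda=\veps K$ with $|\lambda|\le\lambda_0$ and $|\operatorname{Im}K|\le a$, we have $|s(K)|\ge b(1+|K|^2)$. Taylor's formula and $\gamma\omega_0''>0$ then give
\begin{equation}\label{taylor}
\omega_{n_0}^2(l_0+\lambda)-(\omega+c\lambda)^2=\gamma\veps^2s(K)\big(1+O(\delta+|\lambda|)\big).
\end{equation}
After decreasing $\lambda_0$, the other two bounds follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-h}]
\emph{Step 1: existence.} Let $\Pi$ be the Fourier projection onto $|m|\le m_\veps$, $|K|\le M$. Let $T_\veps=\gamma\veps^2P^{-1}\Pi$, the multiplier with symbols $t_m$. As operators from $\cA^0$ to $\cA^1$,
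\[
T_\veps-T_0\Pi=O(\delta),\qquad T_0(1-\Pi)=O(M^{-2}).
\]
Also $(1-\Pi)U_0=O(e^{-aM})$ in $\cA^1$. Hence the map $U\mapsto U-T_\veps(rU^3)$ has size $O(\delta)$ at $U_0$, and its derivative there is $1-T_0V_0+o(1)$. By Lemma \ref{lem-nls} and the implicit function theorem there is a solution of
\begin{equation}\label{truncated}
U=T_\veps(rU^3),\qquad \|U-U_0\|_{\cA^1}\le C\delta ,
\end{equation}
which is $C^1$ in $(c,\omega)$. It has finitely many harmonics, each band-limited in $X$ with values in $H^2(\TT)$.

For $\partial\in\{\partial_c,\partial_\omega\}$ we have $\partial t_m=-\gamma\veps^{-2}t_m(\partial S_m)t_m$, where $\partial S_m$ is a scalar of size $O(m^2)$. Lemma \ref{lem-symbol} gives $\|\partial T_\veps\|\le C\veps^{-2}$. Differentiating \eqref{truncated}, we get $\|\partial U\|_{\cA^1}\le C\veps^{-2}$.

\emph{Step 2: the truncation error.} Let $g=rU^3$, which is bounded in $\cA^0$. By \eqref{truncated},
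\[
P(\veps U)-\gamma r(\veps U)^3=-\gamma\veps^3(1-\Pi)g .
\]
The part of $g$ with $|K|>M$ or $|m|>\lfloor M\rfloor$ is $O(e^{-aM})$ in $L^2$. In case (b), $(1-\Pi)g$ is therefore negligible in $L^2$. In case (a), let $e_j$ be the $\cA^1$-norm of the part of $U$ with $|m|\ge3^j$. The corresponding part of $g$ has norm at most $Ce_{j-1}$, so Lemma \ref{lem-symbol} gives $e_j\le C\veps e_{j-1}$ for $j\ge1$. Thus $e_j=O(\veps^j)$ for each $j$. Since $m_\veps\to\infty$, the conclusion is the same.

\emph{Step 3: localization.} Put $\phi(X)=\sum_m\|U_m(X,\cdot)\|_{H^1}$. This function is bounded in $L^2\cap L^\infty$, and
\[
\sum_m\|g_m(X,\cdot)\|_{L^2}\le C\phi(X)^3,\qquad \phi(X)\le Ce^{-\gamma_2|X|}+C\delta .
\]
Let $\zeta(K)=(1+e^{-M/2}\cosh K)^{-1}$ and split $U=T_\veps\zeta g+T_\veps(1-\zeta)g$. For real $K$ we have $0\le1-\zeta\le e^{a(|K|-M/2)}$. So the second term contributes at most $Ce^{-aM/2}$ to $\phi$.

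On the $m$-th harmonic, the first term is a convolution with the kernel
\[
\frac1{2\pi}\int_{-M}^Mt_m(K)\zeta(K)e^{\ii KX}\,dK .
\]
In the rectangle of Lemma \ref{lem-symbol} we have $|\zeta|\le1$, and $|\zeta|\le4e^{-M/2}$ on its vertical sides. Moving the contour to $\operatorname{Im}K=a\operatorname{sgn}X$ bounds the kernel by $C(e^{-a|X|}+e^{-M/2})$, uniformly in $m$. Hence
\[
\phi\le Ce^{-a|\cdot|}*\phi^3+Ce^{-aM/2}.
\]
The weight $\varpi(X)=e^{-a|X|/2}+e^{-aM/2}$ satisfies $e^{-a|\cdot|}*\varpi\le C\varpi$, and $\phi^3\le C\varpi+C\delta^2\phi$. The finite number $\sup(\phi/\varpi)$ is therefore at most $C+C\delta^2\sup(\phi/\varpi)$. We conclude that $\phi\le C\varpi$.

\emph{Step 4: cut-off.} Fix a smooth even function $\chi:\RR\to[0,1]$ which equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. Set
\[
h(\xi,z,x)=\veps\,\chi(2\veps\xi/M)\,U(\veps\xi,z,x).
\]
Steps 1 and 3 give \eqref{h-bounds} with $b=a/4$. Because of the exponential weights, $U$ is bounded in $H^j(\RR\times\TT,H^1(\TT))$ and $g$ is bounded in $H^j(\RR\times\TT,L^2(\TT))$, for every $j$. By Step 3 and interpolation, $U$ is negligible in the first of these norms on $M/2\le|X|\le M$. By Step 2 and interpolation, $(1-\Pi)g$ is negligible in the second. Since $[P,\chi]$ has first order, the residual of $h$ is negligible.
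\end{proof}

\section{Choice of the speed}\label{sec4}

\subsection{Reduction to a cylinder}

Let $\alpha=p/q$ be a reduced fraction with $4\alpha\notin\ZZ$. Put $\kappa_0=l_0+\alpha$ and $c_*=\omega_\veps/\kappa_0$. We consider the parameters
\begin{equation}\label{arc}
c\in[c_*,c_*+1/L],\qquad \omega=\kappa_0c .
\end{equation}
In the coordinates $(\xi,x)$ we have $z=\kappa_0\xi-\alpha x$, independently of $c$. Thus $h$ restricts to a function on the cylinder $Z=\RR\times(\RR/2\pi q\ZZ)$, which we still denote by $h$. On $Z$, equation \eqref{model} reads $Pu=\gamma ru^3$ with
\[
P=\Box+\rho(x),\qquad \Box=c^2\partial_\xi^2-(\partial_\xi+\partial_x)^2 .
\]
Its linearization at $h$ is $\cL=P-V$, where $V=3\gamma rh^2$. If \eqref{range} holds, then \eqref{h-bounds} gives
\begin{equation}\label{V}
|\gamma\veps^{-2}V-V_0|\le C\delta,\qquad |V|\le C\veps^2,\qquad |\partial_cV|\le C_0W^2 ,
\end{equation}
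where $\partial_c$ is now taken along \eqref{arc}. The constants do not depend on $\alpha$.

Every $w\in L^2(Z)$ is an orthogonal sum of terms $e^{-\ii\vartheta x}w_\vartheta(\xi,x)$, with $w_\vartheta$ of period $2\pi$ in $x$. We call $\vartheta\in(\frac1q\ZZ)/\ZZ$ the \emph{class}. The Fourier transform in $\xi$ and the eigenfunctions of $H$ expand $w$ in the modes
\[
e^{\ii\kappa\xi-\ii\vartheta x}f_n(\kappa-\vartheta,x),\qquad \kappa\in\RR,\ n\in\NN .
\]
On these modes $P$ is multiplication by
\begin{equation}\label{d}
\big(\omega_n(\kappa-\vartheta)+c|\kappa|\big)\,d_{n,\vartheta}(\kappa),\qquad d_{n,\vartheta}(\kappa)=\omega_n(\kappa-\vartheta)-c|\kappa| .
\end{equation}
The first factor, used as a weight, defines a norm equivalent to that of $H^1(Z)$, uniformly in $q$. Complex conjugation and reflection both act on the modes by $(\vartheta,\kappa)\mapsto(-\vartheta,-\kappa)$. Hence it suffices to study $\kappa>0$.

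\subsection{Avoiding the low thresholds}

Take $I$ from Lemma \ref{lem-bands} with midpoint $c_g$, and let $n_1\ge n_0$. Up to integer translation, the bands $n\le n_1$ have finitely many threshold intervals. Number them $j=0,\dots,J$, so that $j=0$ is the interval of $\omega_{n_0}$ containing $l_0$. For $c\in I$ let $y_j(c)$ be the point of the $j$-th interval where the slope is $c$, and let $\Omega_j(c)$ be the frequency there. Put
\[
\theta_j(c)=\Omega_j(c)/c-y_j(c),\qquad\text{so that}\qquad \frac{d\theta_j}{d(1/c)}=\Omega_j .
\]
The critical values of the functions $d_{n,\vartheta}$ with $n\le n_1$ on $\kappa>0$ are among the numbers $c(\theta_j(c)-\vartheta)$ with $\vartheta\in\frac1q\ZZ$. The pair $(j,\vartheta)=(0,\alpha)$ corresponds to the carrier wave.

\begin{lemma}\label{lem-speed}
Given $n_1$ and $D\ge1$, there is $C_*$ such that for every small $\veps$ one can choose $\alpha=p/q$ with $4\alpha\notin\ZZ$, $q\le\veps^{-2}$, and the following property. For all $c$ in \eqref{arc} we have $|c-c_g|\le C_*\veps^2$ and
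\begin{equation}\label{avoid}
|\theta_j(c)-\vartheta|\ge D\veps^2\qquad\text{for }0\le j\le J,\quad \vartheta\in\tfrac1q\ZZ,\quad (j,\vartheta)\ne(0,\alpha).
\end{equation}
\end{lemma}

\begin{proof}
A frequency and the sign of the slope determine the band and the wave number modulo $1$. So for $j\ge1$ the ratio $\mu_j=\Omega_j(c_g)/\omega_0$ differs from $1$, and it is irrational by (G2). Choose $\varrho\in(0,1)$ with $\dist(i\mu_j,\ZZ)\ge3\varrho$ for $1\le j\le J$ and $1\le i\le J+1$. Put
\[
D'=D+2/c_g,\qquad q'=\lfloor\varrho/(D'\veps^2)\rfloor .
\]
Consider $J+2$ consecutive integers $p'$ nearest to $q'(\omega_\veps/c_g-l_0)$. The speeds $c_{p'}=\omega_\veps/(l_0+p'/q')$ equal $c_g+O(\veps^2)$, and
\[
q'\theta_j(c_{p'+i})-q'\theta_j(c_{p'})=i\mu_j+o(1).
\]
Hence for each $j\ge1$ at most one of these integers satisfies $\dist(q'\theta_j(c_{p'}),\ZZ)<\varrho$. At most one of them has $4p'/q'\in\ZZ$. Choose one that remains, and let $p/q$ be $p'/q'$ in lowest terms.

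For $j\ge1$ we now have $\dist(\theta_j(c_*),\frac1q\ZZ)\ge\varrho/q'\ge D'\veps^2$. Along \eqref{arc} the $\theta_j$ change by $O(1/L)=O(\veps^4)$, which gives \eqref{avoid} for $j\ge1$. For $j=0$,
\[
\theta_0(c)=\omega_0/c-l_0+O(\veps^4)=\alpha+\gamma\veps^2/c_g+O(\veps^4).
\]
Since $1/q\ge D'\veps^2$, \eqref{avoid} holds in this case too.
\end{proof}

For small $\veps$ these parameters satisfy \eqref{range}, and $\delta=O(\veps)$.

\subsection{Approximate null vectors do not concentrate in the core}

\begin{lemma}\label{lem-core}
For every $\sigma>0$ one can fix $n_1$ and $D$ such that the following holds for small $\veps$ and the parameters of Lemma \ref{lem-speed}. If $w\in H^2(Z)$ is real and even, then
\[
\|w\|_{L^2}\le1\ \text{ and }\ \|\cL w\|_{H^{-1}}\le\veps^3\qquad\Longrightarrow\qquad\|Ww\|_{L^2}\le\sigma .
\]
\end{lemma}

\begin{proof}
Let $R\ge1$ and $D\ge2R/\min I$. The constants $C$ in this proof do not depend on $R$, $n_1$, $D$, and $\|\cdot\|$ is the norm of $L^2(Z)$. We split the modes into three sets, with orthogonal projections $Q_0,Q_1,Q_2$.

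The first set consists of the modes with $n=n_0$, $\vartheta=\alpha$, $|\kappa-\kappa_0|\le\lambda_0$, and their mirror images. Here $\lambda_0$ is small enough for \eqref{taylor}. The second set consists of the other modes with $|d_{n,\vartheta}|\le R\veps^2$, and the third is the rest. The functions $w_i=Q_iw$ are real and even.

\emph{The part $w_2$.} By \eqref{V} we have $\|Pw\|_{H^{-1}}\le C\veps^2$. So \eqref{d} gives $\|w_2\|\le C/R$.

\emph{The part $w_1$.} For a class $\vartheta$, let $G_\vartheta$ be the set of $\kappa$ that occur in the second set. On a unit interval of $\kappa>0$, only boundedly many bands have $|d_{n,\vartheta}|\le1$. We apply \eqref{sublevel} to each of them.
\begin{itemize}
\item Off the threshold intervals we have $|d'|\ge b$. The same holds on what remains of the threshold interval of the carrier wave after the first set is removed.
\item On the threshold intervals with $n>n_1$ we have $|d''|\ge bn_1$.
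\item On all other threshold intervals $|d''|\ge b$, and by \eqref{avoid} the critical value has modulus at least $cD\veps^2$.
\end{itemize}
Therefore
\[
|G_\vartheta\cap[i,i+1]|\le\mu:=C\big(R\veps^2+\veps\sqrt{R/n_1}+\veps R/\sqrt D\big),\qquad i\in\ZZ .
\]
For a function $\psi$ with values in a Hilbert space we have
\[
\sum_i\sup_{[i,i+1]}|\psi|^2\le\|\psi\|_{L^2}^2+2\|\psi\|_{L^2}\|\psi'\|_{L^2}.
\]
Apply this to the Fourier transform of each class of $Wg$, where $g\in L^2(Z)$, and sum over the classes. This gives
\[
\|Q_1Wg\|^2\le\mu\big(\|Wg\|^2+2\|Wg\|\,\|\xi Wg\|\big)\le C\mu\veps^{-1}\|g\|^2 .
\]
By duality, $\|Ww_1\|^2\le C(R\veps+\sqrt{R/n_1}+R/\sqrt D)$.

\emph{The part $w_0$.} The operators $E$, $F$ and $T_0$ are defined on $Z$ as well, if $e^{\ii z}g_1$ is taken to be the component of $g$ in the class $\alpha$. The norms of $E$ and $F$ between $L^2(\RR,dX)$ and $L^2(Z)$ are of order $(q/\veps)^{1/2}$ and $(q/\veps)^{-1/2}$. Since $4\alpha\notin\ZZ$, none of the classes $-\alpha$, $\pm3\alpha$ equals $\alpha$. So $1-s^{-1}FV_0E$ is the same operator $\mathcal J$ as in Lemma \ref{lem-nls}. By \eqref{inverse}, $1-T_0V_0$ has a uniformly bounded inverse on the real even functions in $L^2(Z)$.

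By \eqref{taylor}, and since $s(K)^{-1}\le C\veps^2$ for $|\veps K|>\lambda_0$, we have $\gamma\veps^2P^{-1}Q_0=T_0+O(\delta)$ on $L^2(Z)$. The frequencies in the range of $Q_0$ are bounded, so $\|Q_0\cL w\|\le C\veps^3$. From $w_0=P^{-1}Q_0(Vw+\cL w)$ and \eqref{V} we get
\[
(1-T_0V_0)w_0=T_0V_0(w_1+w_2)+O(\delta).
\]
As $V_0\le CW$, it follows that $\|w_0\|\le C(\|Ww_1\|+\|w_2\|+\delta)$.

Altogether,
\[
\|Ww\|\le C\big(R^{-1}+(R/n_1)^{1/4}+(R^2/D)^{1/4}\big)+o(1)\qquad(\veps\to0).
\]
We choose first $R$, then $n_1$ and $D$, and finally $\veps$.
\end{proof}

We now fix $\sigma$ with $C_0\sigma^2\le\rho_0/2$, where $C_0$ is the constant in \eqref{V}. This fixes $n_1$, $D$ and $C_*$, and we take $\alpha$ from Lemma \ref{lem-speed}.

\subsection{Variation of the eigenvalues}

Consider the torus $Z_L=(\RR/2\pi L\ZZ)\times(\RR/2\pi q\ZZ)$. Since $h$ is supported in $|\xi|\le\veps^{-2}$, the operator $\cL$ is defined on $Z_L$. Put
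\[
\Lambda=L^{11},\qquad \eta=\Lambda^{-2}L^{-4}=L^{-26}.
\]
Let $\Pi_\Lambda$ be the projection onto the $\xi$-frequencies $|\kappa|\le\Lambda$. It commutes with $P$. Let $\cL_\Lambda(c)$ be the operator $\Pi_\Lambda\cL\Pi_\Lambda$ on the real even functions in the range of $\Pi_\Lambda$.

\begin{lemma}\label{lem-gap}
For small $\veps$ there is $c\in[c_*,c_*+1/L]$ such that $\|\cL_\Lambda(c)^{-1}\|_{L^2\to L^2}\le\eta^{-1}$.
\end{lemma}

\begin{proof}
The operator $\cL_\Lambda(c)$ is self-adjoint with compact resolvent, and $\cL_\Lambda(c)-\cL_\Lambda(c_*)$ is bounded and $C^1$ in $c$. Its ordered eigenvalues $e_i(c)$ are Lipschitz functions. We have $\cL_\Lambda\ge-(\partial_\xi+\partial_x)^2-\Lambda^2$. Counting Fourier modes, we see that $e_i>1$ unless $i\le CLq\Lambda^2$.

Suppose that $|e_i(c)|<\eta$ and that $e_i$ is differentiable at $c$. Take a limit $w$ of normalized eigenfunctions for $e_i(c')$ as $c'\to c$. It is a normalized eigenfunction for $e_i(c)$, and
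\[
e_i'(c)=\langle(\partial_c\cL)w,w\rangle=-2c\|\partial_\xi w\|^2-\langle(\partial_cV)w,w\rangle .
\]
The identity
\[
e_i=\|(\partial_\xi+\partial_x)w\|^2+\langle(\rho-V)w,w\rangle-c^2\|\partial_\xi w\|^2
\]
gives $c^2\|\partial_\xi w\|^2\ge\rho_0/2$.

To estimate the term with $\partial_cV$, regard $\tilde w=\chi(\xi/L)w$ as a function on $Z$. Then
\[
\cL\tilde w=\chi\big(e_iw+(1-\Pi_\Lambda)Vw\big)-2\chi(1-\Pi_\Lambda)Vw+[P,\chi]w
=\chi\big(e_iw-(1-\Pi_\Lambda)Vw\big)+[P,\chi]w .
\]
Hence $\|\cL\tilde w\|_{H^{-1}}\le C(\eta+\Lambda^{-1}+L^{-1})\le\veps^3$. Lemma \ref{lem-core} and \eqref{V} give $|\langle(\partial_cV)w,w\rangle|\le C_0\sigma^2\le\rho_0/2$. Since $c<1$, we conclude that $e_i'(c)\le-\rho_0/2$.

It follows that $\{c:|e_i(c)|<\eta\}$ has measure at most $4\eta/\rho_0$. As $q\le L$, the union of these sets has measure at most $CLq\Lambda^2\eta\le CL^{-2}<1/L$.
\end{proof}

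\section{End of the proof of Theorem \ref{thm1}}\label{sec5}

Fix $c$ as in Lemma \ref{lem-gap}. For $j\in\ZZ$ let $\cH^j$ be the space of real even elements of $H^j(\RR/2\pi L\ZZ,L^2(\RR/2\pi q\ZZ))$. Let $\cY$ be the space with the norm
\[
\|w\|_\cY=\|w\|_{\cH^5}+\|\partial_xw\|_{H^4_\xi L^2_x}.
\]
It embeds into the algebra $H^4_\xi H^1_x\subset L^\infty$, with constants independent of $L$ and $q$.

\begin{lemma}\label{lem-right}
There is a linear operator $\mathcal K:\cH^4\to\cY$ of norm at most $CL^{86}$ such that $\cL\mathcal Kf=f$ in $|\xi|<L$.
\end{lemma}

\begin{proof}
Low frequencies are handled by Lemma \ref{lem-gap}. For high frequencies we use an inverse of $\Box$. On $Z$, the operator $\Box_L=e^{-\xi/L}\Box e^{\xi/L}$ has the symbol
\[
\big((1-c)(\kappa-\ii/L)+\kappa'\big)\big((1+c)(\kappa-\ii/L)+\kappa'\big),
\]
where $\kappa'\in\frac1q\ZZ$ is dual to $x$. Both factors have modulus at least $b/L$, and one of them has modulus at least $b(|\kappa|+|\kappa'|)$. So the modulus of the symbol is at least $bL^{-2}(1+|\kappa|+|\kappa'|)$.

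With $\chi=\chi(\xi/L)$, let $Gf$ be the even part of $\chi e^{\xi/L}\Box_L^{-1}(e^{-\xi/L}\chi f)$. Then $\Box Gf=f$ in $|\xi|<L$. The operators $G:\cH^j\to\cH^{j+1}$, for $|j|\le4$, and $G:\cH^4\to\cY$ have norm at most $CL^2$. Multiplication by $\mathsf m=V-\rho$ is uniformly bounded on these spaces $\cH^j$ and on $\cH^5$. Since $\cL=\Box-\mathsf m$, the operator $B=G\sum_{i=0}^7(\mathsf mG)^i$ satisfies
\[
\cL Bf=f-(\mathsf mG)^8f\qquad\text{in }|\xi|<L .
\]

Given $f\in\cH^4$, put
\[
w_1=\cL_\Lambda^{-1}\Pi_\Lambda f,\qquad f_1=f-\cL w_1=(1-\Pi_\Lambda)(f+Vw_1).
\]
Then $\cL(w_1+Bf_1)=f-\mathcal Ef$ in $|\xi|<L$, where $\mathcal Ef=(\mathsf mG)^8f_1$. Since $f_1$ has only frequencies $|\kappa|>\Lambda$,
\[
\|\mathcal Ef\|_{\cH^4}\le CL^{16}\|f_1\|_{\cH^{-4}}\le CL^{16}\Lambda^{-4}\eta^{-1}\|f\|_{\cH^0}\le CL^{-2}\|f\|_{\cH^4}.
\]
Thus $1-\mathcal E$ is invertible on $\cH^4$. We define $\mathcal K$ as the composition of $(1-\mathcal E)^{-1}$ with the map $f\mapsto w_1+Bf_1$.

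The quadratic form of $\cL_\Lambda$ gives $\|\partial_xw_1\|_{L^2}\le C\Lambda\eta^{-1}\|f\|_{L^2}$. Hence $\|w_1\|_\cY\le C\Lambda^5\eta^{-1}\|f\|_{\cH^4}=CL^{81}\|f\|_{\cH^4}$. Also $\|Bf_1\|_\cY\le CL^{16}\Lambda^4\eta^{-1}\|f\|_{\cH^4}=CL^{86}\|f\|_{\cH^4}$.
\end{proof}

The function $u=h+w$ solves \eqref{model} in $|\xi|<L$ if
\begin{equation}\label{fixed}
w=\mathcal K\big(-\mathrm{Res}+\gamma r(3hw^2+w^3)\big).
\end{equation}
Expansion in the harmonics $e^{\ii mz}$ bounds the $\cH^4$-norm of the restriction of $\mathrm{Res}$ to $z=\kappa_0\xi-\alpha x$ by $C\sqrt q$ times its norm in $H^9(\RR\times\TT,L^2(\TT))$. This is negligible by Proposition \ref{prop-h}. By Lemma \ref{lem-right}, the right-hand side of \eqref{fixed} maps the ball of radius $L^{-100}$ in $\cY$ into itself, with Lipschitz constant $O(L^{-14})$. Its fixed point satisfies $\|w\|_\cY\le CL^{86}\|\mathrm{Res}\|_{\cH^4}$ and is therefore negligible.

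In $|\xi|<L$ the equation for $w$ expresses $\partial_x^2w$ through $\partial_\xi^2w$, $\partial_\xi\partial_xw$ and terms without derivatives. Consequently
\begin{equation}\label{w}
w\ \text{ is negligible in }\ H^3\big((-L,L),H^2_x\big)\subset C^2\big([-L,L],H^2_x\big).
\end{equation}

It remains to write $u$ in the form \eqref{ansatz}. Since $p/q$ is reduced, the numbers $m\alpha$ with $0\le m<q$ represent each class once. Hence
\[
w(\xi,x)=\sum_{m=0}^{q-1}e^{\ii m(\kappa_0\xi-\alpha x)}w_m(\xi,x),
\]
where each $w_m$ has period $2\pi$ in $x$. Define
\[
v(\xi,z,x)=h(\xi,z,x)+\operatorname{Re}\sum_{m=0}^{q-1}e^{\ii mz}w_m(\xi,x).
\]
Then \eqref{ansatz} holds. By \eqref{w} and $q\le L$, the difference $v-h$ is negligible in $C^2([-L,L],\cX)$, and so in the supremum norm. The other two bounds in \eqref{bounds} are those of \eqref{h-bounds} with $\delta=O(\veps)$. The bounds on $c$ and $\omega$ follow from Lemma \ref{lem-speed} and \eqref{arc}. The last assertion of the theorem follows from Lemma \ref{lem-generic}. \qed

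\section{Proof of Theorem \ref{thm2}}\label{sec6}

Let $T=L/16$, and let $u=h+w$ be the solution constructed above. We take the initial data
\[
\Phi(x)=\chi\big(x/(8T)\big)\,(u,\partial_tu)(x,0),
\]
which are supported in $|x|<L$. Let $\Phi_1=(1-\chi(x/T))\Phi$. On the support of $\Phi_1$ we have $h=0$, so $\Phi_1$ is negligible in $H^1\times L^2$ by \eqref{w}.

The conserved energy
\[
\int_\RR\Big(\tfrac12(\partial_tu)^2+\tfrac12(\partial_xu)^2+\tfrac12\rho u^2-\tfrac\gamma4ru^4\Big)\,dx
\]
is comparable to the squared norm of $H^1\times L^2$ near the origin. Hence the solution $u_1$ with data $\Phi_1$ is global and negligible in $L^\infty(\RR^2)$.

The data of $u$ and $u_1$ agree for $2T\le|x|\le8T$. By uniqueness in light cones (see \cite[Section 6]{DPS}), $u=u_1$ for $3T\le|x|\le7T$ and $|t|\le T$. The function $\tilde u$ that equals $u$ for $|x|\le7T$ and $u_1$ for $|x|\ge3T$ is therefore the solution with data $\Phi$ for $|t|\le T$. In the first region $\tilde u-h=w$. In the second region $|x-ct|\ge2T$, so $h=0$ and $\tilde u-h=u_1$. Both differences are negligible. \qed

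\end{document}
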